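\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\cge}{\succcurlyeq}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\tlt}{\vartriangleleft}
\newcommand{\tgt}{\vartriangleright}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ev}{ev}

\title{Minimal Cosmological Polytopes of Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known lower bound for the $h^\ast$-polynomial of the cosmological polytope of a graph is attained only when every cycle of the graph is a loop.
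In this paper, we find optimal lower bounds for simple graphs.
Among the connected simple graphs with $n$ vertices and $m$ edges, one explicit graph $L_{n,m}$ is shown to minimize every tail sum of the $h^\ast$-vector, for all $n$ and $m$.
This determines the smallest normalized volume, all graphs attaining it, and the smallest number of interior lattice points in every dilate.
The same graph minimizes each coefficient $h_i^\ast$ with $i\ge (m+n-2)/2$ and, once $m-n$ is large in terms of $\varepsilon>0$, each coefficient with $i\ge\varepsilon m$.
The bound for the remaining coefficients is conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges, and let $c=m-n+1$ be its cyclomatic number. The \emph{cosmological polytope} of $G$ is the $(n+m-1)$-dimensional lattice polytope
\[
\C_G=\conv(\e_i+\e_j-\e_f,\ \e_i-\e_j+\e_f,\ -\e_i+\e_j+\e_f ~:~ f=ij\in E)\subset\mathbb{R}^{V\cup E}.
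\]
Its canonical form encodes the contribution of the Feynman diagram $G$ to a cosmological wavefunction \cite{ABP}. Since $\C_G$ has unimodular triangulations \cite{JSV}, this form can be written as a sum of $\Vol(\C_G)$ simple terms, where $\Vol$ is the normalized volume. It is therefore of interest to know how small the volume, and the $h^\ast$-polynomial that refines it, can be.

Bruckamp, Goltermann, Juhnke, Landin and Solus \cite{BGJLS} proved the coefficientwise bound
\begin{equation}\label{eq:old}
(1+3z)^{n-1}(1+z)^{c}\cle h^\ast(\C_G;z),
\end{equation}
and hence $\Vol(\C_G)\ge 2^{m+n-1}$. Equality in \eqref{eq:old} requires $G$ to be a tree with loops attached, so the bound is strict for every simple graph with a cycle. Benjes, Ferry and Schr\"oter \cite{BFS} then settled the conjectures of \cite{BGJLS} by expressing $h^\ast(\C_G;z)$ through the forests of $G$. Their formula turns the search for the optimal bound into an extremal problem on forests.

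The candidate for the minimum comes from network reliability. Let $L_{n,m}$ be the graph on $\{1,\dots,n\}$ formed by the $n-1$ edges at the vertex $1$ and the first $c$ of the edges $23,24,34,25,35,45,26,\dots$. It consists of a clique, at most one further vertex joined to part of the clique, and pendant edges. Boesch, Satyanarayana and Suffel \cite{BSS} conjectured that it is the least reliable connected simple graph of its size, and Bogdanowicz \cite{Bog} proved that it has the fewest spanning trees. The compression of Kelmans \cite{Kel} and of Satyanarayana, Schoppmann and Suffel \cite{SSS} reduces such problems to threshold graphs, and Kahl \cite{Kahl} showed that this reduction also applies to forests of each size. To our knowledge, the minimizing threshold graph was not known even for the total number of forests. For acyclic orientations one can finish by moving one edge at a time \cite{CGS}, but that step is not monotone for forests (Section~\ref{sec:open}).

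In this paper, we prove that every connected simple graph $G$ satisfies
\[
\sum_{i\ge j}h_i^\ast(\C_G)\ \ge\ \sum_{i\ge j}h_i^\ast(\C_{L_{n,m}})\qquad\text{for all } j
\]
(Theorem~\ref{thm:main}). This gives the exact minimum of $\Vol(\C_G)$ for all $n$ and $m$, and we characterize the graphs that attain it. If $c\ge\binom{k-1}{2}$, the minimum exceeds the bound of \cite{BGJLS} by a factor of at least $k^{k-2}/2^{k-1}$. The underlying statement is that $L_{n,m}$ has the fewest forests with at least $j$ edges, for every $j$; the case $j=n-1$ is Bogdanowicz's theorem. We also obtain the optimal bound for individual coefficients: for all $i\ge(m+n-2)/2$ (Theorem~\ref{thm:main}), and for all $i\ge\varepsilon m$ when $c$ is large (Theorem~\ref{thm:eps}). We prove the bound for all coefficients only when $c\le9$ or $G$ is very dense, and leave the general case as Conjecture~\ref{conj}.

\section{Forest polynomials and \texorpdfstring{$h^\ast$}{h*}-polynomials}

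In this section, we recall the formula of \cite{BFS} and derive the inequalities used later. Graphs may have loops and multiple edges unless they are called simple.

\subsection{Ehrhart theory and two orders on polynomials}

For a $d$-dimensional lattice polytope $P$, the polynomial $h^\ast(P;z)=\sum_i h_i^\ast(P)z^i$ is $(1-z)^{d+1}$ times the Ehrhart series of $P$. We have $\Vol(P)=h^\ast(P;1)$, and by reciprocity the dilate $sP$ has $\sum_i h_i^\ast(P)\binom{s+i-1}{d}$ lattice points in its relative interior \cite{BR}.

A \emph{forest} of a graph $H$ is an acyclic set of edges, viewed as a spanning subgraph. We write $I_H(w)=\sum_F w^{|F|}$, where $F$ runs over the forests of $H$.

\begin{theorem}[{\cite[Section 4]{BFS}}]\label{thm:BFS}
For every graph $G$ with $m$ edges,
\[
h^\ast(\C_G;z)=\sum_{F}(2z)^{|F|}(1+z)^{m-|F|}=(1+z)^m\,I_G\!\left(\frac{2z}{1+z}\right).
\]
\end{theorem}

Let $H/xy$ be the graph obtained by identifying two vertices $x$ and $y$, which need not be adjacent. Its forests are the forests of $H$ that do not connect $x$ to $y$, so
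\begin{equation}\label{eq:dc}
I_{H+xy}=I_H+wI_{H/xy}.
\end{equation}

For real polynomials we write $f\cle g$ if $g-f$ has nonnegative coefficients. We write $f\tle g$ if all tail sums $\tau_j=\sum_{i\ge j}(g_i-f_i)$ are nonnegative, and $f\tlt g$ if moreover $f(1)<g(1)$. Since
\begin{equation}\label{eq:tail}
g-f=\tau_0+(w-1)\sum_{j\ge0}\tau_{j+1}w^j,
\end{equation}
the relation $f\tle g$ says that $g-f$ is a nonnegative combination of $1$ and the polynomials $(w-1)w^j$. It follows from $f\cle g$, and it is preserved by addition and by multiplication with polynomials that have nonnegative coefficients. If $f(1)\ge0$ and all negative coefficients of $f$ precede all positive ones, then $f\tge0$.

If $H'$ arises from $H$ by attaching a new vertex with $d$ edges, then
\begin{equation}\label{eq:vertex}
I_{H'}\cge(1+dw)I_H,
\end{equation}
with equality when the $d$ edges are parallel. In particular, a pendant edge multiplies $I_H$ by $1+w$, wherever it is attached.

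\subsection{Identifying two vertices}

Let $x\neq y$ be vertices of $H$ that are joined by $\mu$ edges. For a component $C$ of a forest $F$ of $H-\{x,y\}$, let $p_C$ and $q_C$ be the numbers of edges from $C$ to $x$ and to $y$, and put $\omega_C=1+(p_C+q_C)w$. A forest of $H$ that connects $x$ to $y$ does so through exactly one edge $xy$ or exactly one such component. Hence
\begin{equation}\label{eq:two}
I_{H/xy}=\sum_Fw^{|F|}\prod_C\omega_C,\qquad
I_H=(1+\mu w)I_{H/xy}+\sum_Fw^{|F|}\sum_Cp_Cq_Cw^2\prod_{C'\ne C}\omega_{C'}.
\end{equation}
We say that $x$ \emph{dominates} $y$ if every third vertex has at least as many edges to $x$ as to $y$.

\begin{lemma}\label{lem:two}
Let $x\neq y$ be vertices of $H$.
\begin{enumerate}
\item[(a)] If $x$ dominates $y$, then $I_{H+xx'}\cle I_{H+yx'}$ for every third vertex $x'$.
\item[(b)] If $b$ further vertices each have at least $\kappa$ edges to $x$ and at least one edge to $y$, where $\kappa\ge1$, then $I_H\tge\bigl(1+\frac{\kappa b}{\kappa+2}w\bigr)I_{H/xy}$.
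\item[(c)] If $x$ and $y$ have at least $b$ common neighbors, then $(1+2w)I_H\cge bw^2I_{H/xy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:two}. In (a), the two graphs have the same $\omega_C$, and the component containing $x'$ satisfies $(p_C+1)q_C\le p_C(q_C+1)$.

For (b) and (c), suppose that $C$ contains $k\ge1$ of the $b$ vertices, and write $p=p_C$ and $q=q_C$. In (b) we have $p\ge\kappa k$ and $q\ge k$, so $(\kappa+2)pq\ge\kappa k(p+q+1)$. This gives $pqw^2\tge\frac{\kappa k}{\kappa+2}w\,\omega_C$. In (c) we have $p,q\ge k$, so $(1+2w)pq\cge k\omega_C$. Both claims follow by summing over $C$ and $F$.
\end{proof}

\subsection{Vertices with a common neighborhood}

A \emph{cluster} is a graph $D$ whose vertices $y$ have positive integer weights $\kappa(y)$. Let $E_J$ be the edgeless cluster with $J$ vertices of weight one. Given a graph $R$ with a distinguished set $U$ of $b$ vertices, we form $R*D$ by joining each vertex $y$ of $D$ to each vertex of $U$ with $\kappa(y)$ edges. Writing $\kappa(C)$ for the total weight in $C$, we put
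\[
\Phi_b(D)=\sum_{F\text{ forest of }D}w^{|F|}\prod_{C\text{ component of }F}(1+b\kappa(C)w).
\]
This is the forest polynomial in the extreme case where $U$ is collapsed to a point. The next lemma shows that it can be enough to check this case.

\begin{lemma}\label{lem:cluster}
Let $D_1,\dots,D_k$ be clusters, each of total weight $J'\le 2J/3$, and let $g_1,\dots,g_k\cge0$ be polynomials. If $\Phi_b(E_J)\tgt\sum_ig_i\Phi_b(D_i)$, then $I_{R*E_J}\tgt\sum_ig_iI_{R*D_i}$ for every $R$.
\end{lemma}

\begin{proof}
For a partition $\pi$ of $U$, let $D[\pi]$ be obtained from $D$ by adding one vertex for each block $B$, joined to each $y$ by $|B|\kappa(y)$ edges. Then $I_{R*D}=\sum_Fw^{|F|}I_{D[\pi(F)]}$, where $\pi(F)$ is the partition of $U$ induced by the forest $F$ of $R$. It therefore suffices to prove $I_{E_J[\pi]}\tgt\sum_ig_iI_{D_i[\pi]}$ for all $\pi$. For one block this is the hypothesis, and we proceed by induction on the number of blocks.

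Let $\pi'$ arise from $\pi$ by merging two blocks of sizes $n_1$ and $n_2$. Put $\nu=(n_1+n_2)w$ and $\theta=n_1n_2/(n_1+n_2)^2$. We apply \eqref{eq:two} to these two blocks. Here $\omega_C=1+\nu\kappa(C)$ and $p_Cq_Cw^2=\theta\nu\kappa(C)(\omega_C-1)$, so that
\[
I_{D[\pi]}=\bigl(1+\theta\nu\,\kappa(D)\bigr)I_{D[\pi']}-\theta\nu\sum_{y\in V(D)}\kappa(y)N_y,
\qquad N_y=\sum_Fw^{|F|}\prod_{C\not\ni y}\omega_C.
\]
Thus $I_{D_i[\pi]}\cle(1+\theta J'\nu)I_{D_i[\pi']}$. For $D=E_J$, we have $I_{E_J[\pi']}\cge(1+\nu)N_y\tge3N_y$, because $n_1+n_2\ge2$. Hence
\[
I_{E_J[\pi]}\tge\bigl(1+\tfrac23\theta J\nu\bigr)I_{E_J[\pi']}\cge(1+\theta J'\nu)I_{E_J[\pi']},
\]
and the claim passes from $\pi'$ to $\pi$.
\end{proof}

\section{Optimal lower bounds for simple graphs}

Let $\mathcal{G}_{n,m}$ be the set of connected simple graphs with $n$ vertices and $m$ edges. Connectivity is no restriction, since gluing components at a vertex does not change $I_G$. The main result of this section is the following.

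\begin{theorem}\label{thm:main}
Let $G\in\mathcal{G}_{n,m}$ and $L=L_{n,m}$. Then
\[
I_L\tle I_G\qquad\text{and}\qquad h^\ast(\C_L;z)\tle h^\ast(\C_G;z).
\]
Moreover, the following hold.
\begin{enumerate}
\item $\Vol(\C_G)\ge\Vol(\C_L)$, with equality if and only if $G$ and $L$ have isomorphic cycle matroids.
\item For all $s\ge1$, the relative interior of $s\C_G$ has at least as many lattice points as that of $s\C_L$.
\item $h_i^\ast(\C_G)\ge h_i^\ast(\C_L)$ for all $i\ge(m+n-2)/2$.
\item $h^\ast(\C_L;z)\cle h^\ast(\C_G;z)$ if $c\le9$, and also if $n\ge16$ and $m>\binom{n-3}{2}+6$.
\end{enumerate}
\end{theorem}

The proof replaces any $G\not\cong L$ by a better graph $G^\ast\in\mathcal{G}_{n,m}$. The replacements are constructed in the next two subsections.

\subsection{Graph operations that decrease every coefficient}

A simple graph is a \emph{threshold graph} if, of any two vertices, one dominates the other. In such a graph, each vertex dominates all vertices of at most its degree. The first lemma is the known compression step \cite{Kel,SSS,Kahl}; we prove it because we need the equality case.

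\begin{lemma}\label{lem:compress}
If $G\in\mathcal{G}_{n,m}$ is not a threshold graph, then there is $G^\ast\in\mathcal{G}_{n,m}$ with a larger sum of squared degrees and with $I_{G^\ast}\cle I_G$. If $I_{G^\ast}=I_G$, the two graphs have isomorphic cycle matroids.
\end{lemma}

\begin{proof}
Choose vertices $x,y$, neither dominating the other, and choose them adjacent if possible. If this is impossible, a vertex of maximum degree dominates all its neighbors, and is therefore adjacent to all other vertices, including $x$ and $y$. Let $A$ be the set of vertices of $G-\{x,y\}$ adjacent to $x$ but not to $y$, and define $B$ symmetrically. Obtain $G^\ast$ by replacing $yx'$ with $xx'$ for all $x'\in B$. By the choice of $x$ and $y$, this graph is connected. The sum of squared degrees grows by $2|A||B|>0$.

In \eqref{eq:two}, each $\omega_C$ is unchanged and $p_Cq_C$ drops by $|A\cap C||B\cap C|$. So $I_{G^\ast}\cle I_G$, and equality forces each component of $G-\{x,y\}$ to miss $A$ or $B$. In that case $G^\ast$ arises by interchanging $x$ and $y$ on some of these components, which preserves the cycles.
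\end{proof}

Now let $G\in\mathcal{G}_{n,m}$ be a threshold graph with $G\not\cong L_{n,m}$. We fix notation for the rest of the paper. The graph $G$ has a vertex adjacent to all others, and it is not a star. Let $G^\circ$ be obtained by deleting the vertices of degree one, and let $u$ be a vertex of minimum degree $a\ge2$ in $G^\circ$. The graph $G^\circ-u$ is not complete, as otherwise $G\cong L_{n,m}$. Let $U$ be the set of vertices of $G^\circ-u$ that are adjacent to all its other vertices. Let $v$ have maximum degree in $G^\circ-u-U$, and let $Z$ and $Y$ be the sets of its neighbors and non-neighbors in that graph. Thus
\[
V(G^\circ)=U\sqcup\{v\}\sqcup Z\sqcup Y\sqcup\{u\},\qquad b\mathrel{:=}|U|,\qquad t\mathrel{:=}|Y|\ge1.
\]
Every vertex of $G^\circ$ dominates $u$, so $N(u)\subseteq U$ and $2\le a\le b$. Since $v$ dominates every vertex of $G^\circ-u-U$, each vertex of $Y$ has neighborhood exactly $U$. Pendant edges only contribute factors $1+w$, so \emph{in the remainder of this subsection and in the next one we assume $G=G^\circ$}.

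\begin{lemma}\label{lem:exchange}
If $t<b$, then there is $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\cle I_G$ and $I_{G^\ast}\ne I_G$.
\end{lemma}

\begin{proof}
Write $Y=\{y_1,\dots,y_t\}$, $e_j=vy_j$, $M=G+\{e_1,\dots,e_t\}$ and $P=U\cup\{v\}$. Put $r=\max(0,t-a+1)$, so that $r\le b-a$ and $1\le t-r\le a-1$. In $M$, choose distinct edges $e_1^\ast,\dots,e_r^\ast$ from $y_t$ to $P\setminus N(u)$, and distinct edges $e_{r+1}^\ast,\dots,e_t^\ast$ at $u$. Then $G^\ast=M-\{e_1^\ast,\dots,e_t^\ast\}$ belongs to $\mathcal{G}_{n,m}$.

Let $M_j$ be obtained from $M-\{e_1,\dots,e_j\}$ by identifying the ends of $e_j$, and define $M_j^\ast$ in the same way from the starred edges. By \eqref{eq:dc},
\[
I_G-I_{G^\ast}=w\sum_{j=1}^t\bigl(I_{M_j^\ast}-I_{M_j}\bigr).
\]
We show that $I_{M_j}\cle I_{M_j^\ast}$ for each $j$.

Each of these graphs consists of the merged vertex $h$, the clique $Q$ of the $b$ remaining vertices of $P$, the graph induced on $Z$, and the $t$ remaining vertices of $Y\cup\{u\}$, which we call \emph{outer}. Every vertex of $Q\cup\{h\}$ has one edge to every vertex of $Z$, and $h$ has one or two edges to every vertex of $Q$. Outer vertices have neighbors only in $Q\cup\{h\}$, and all of them except possibly one vertex $o$ are adjacent to all of $Q$. The graphs differ as follows.
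\[
\begin{array}{l|c|c|c|l}
&o&\text{double edges at }h&|N(o)\cap Q|&\text{outer vertices not adjacent to }h\\\hline
M_j&u&b&a&o\text{ and }j-1\text{ others}\\
M_j^\ast,\ j\le r&u&b+1-j&a&o\\
M_j^\ast,\ j>r&y_t&a-j+r&b-r&\text{none}
\end{array}
\]
Let $x\in Q$ have a single edge to $h$, and consider two moves.
\begin{enumerate}
\item[($\alpha$)] Replace an edge $hy$, where $y$ is outer, by a second edge $hx$.
\item[($\beta$)] Replace the edge $ox$ by a second edge $hx$.
\end{enumerate}
After the old edge is deleted, $x$ dominates $y$ in ($\alpha$), and $h$ dominates $o$ in ($\beta$). By Lemma~\ref{lem:two}(a), neither move increases any coefficient of the forest polynomial.

For $j\le r$, making $j-1$ moves ($\alpha$) turns $M_j^\ast$ into a copy of $M_j$. For $j>r$, we first make $b-r-a$ moves ($\beta$), which is possible because $h$ has at most $a$ double edges at the start. We then make $j$ moves ($\alpha$), one of them with $y=o$. Now $h$ has $(a-j+r)+(b-r-a)+j=b$ double edges, and we have again reached a copy of $M_j$.

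Finally, $M_t$ has more pairs of parallel edges than $M_t^\ast$, and hence fewer forests with two edges. So $I_{G^\ast}\neq I_G$.
\end{proof}

\subsection{Graph operations that decrease every tail sum}

It remains to treat $t\ge b$. The idea is to delete vertices with neighborhood $U$, attach as many pendant edges, and insert the remaining edges elsewhere. The values $b=2$ and $b=3$ need separate arguments.

\begin{lemma}\label{lem:b4}
If $t\ge b\ge4$, then there is $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\tlt I_G$.
\end{lemma}

\begin{proof}
Choose distinct $y',y_0,\dots,y_{b-2}\in Y$ and put $H=G-y'$. Let $W$ be the set of edges of the triangle $y_0y_1y_2$ if $b=4$. If $b\ge5$, let $W$ be the star joining $y_0$ to $y_1,\dots,y_{b-2}$ and $v$. In both cases $|W|=b-1$. Let $G^\ast$ be $H+W$ with a pendant edge attached. By \eqref{eq:dc},
\[
I_{G^\ast}=(1+w)\sum_{S}w^{|S|}I_{H/S},
\]
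where $S$ runs over the acyclic subsets of $W$, and $H/S$ is obtained by identifying the ends of each edge of $S$. Put $I_1=I_{H/y_0y_1}$ and $\gamma=1-2/b$.

If $|S|=1$, then $I_{H/S}\cle I_1$. This is an equality unless $S=\{y_0v\}$. In that case, apply \eqref{eq:two} to the two vertices that remain from $y_0,y_1,v$. For a component containing $k$ vertices of $U$ and $k'\ge k$ neighbors of $v$, the product $p_Cq_C$ is $(k+k')k$ in $H/y_0v$ and $2kk'$ in $H/y_0y_1$, while $\omega_C$ is the same.

If $|S|=s\ge2$, we first identify two vertices of $Y$ and then merge the other $s-1$ vertices into them one at a time. Lemma~\ref{lem:two}(b) with $\kappa=2$ gives $I_1\tge(1+bw/2)^{s-1}I_{H/S}$. As $(1+w)w^{s-1}\cle(w+\gamma)(w+2/b)^{s-1}$, we get
\[
(1+w)w^sI_{H/S}\tle(2/b)^{s-1}w(w+\gamma)I_1.
\]
Summing over $S$ yields $I_{G^\ast}\tle(1+w)I_H+gI_1$, where
\[
g=(b-1)w(1+w)+\beta w(w+\gamma),\qquad\beta=\sum_{|S|\ge2}(2/b)^{|S|-1}.
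\]

We apply Lemma~\ref{lem:cluster} with $R=G-\{y',y_0,y_1\}$, $J=3$, and the two clusters $E_2$ and a single vertex of weight two. It then suffices to show that
\begin{multline*}
(1+bw)^3-(1+w)(1+bw)^2-g\,(1+2bw)\\
=w\Bigl[(b-1)\bigl((b^2-2b)w^2-w\bigr)-\beta(w+\gamma)(1+2bw)\Bigr]\tgt0.
\end{multline*}
Only the leading coefficient can be positive, so we just need positivity at $w=1$. This reads
\[
\beta<\frac{b(b^2-2b-1)}{2(2b+1)}.
\]
For $b=4$ we have $\beta=3/2<14/9$. For $b\ge5$, the binomial theorem turns the condition into
\[
\Bigl(1+\frac2b\Bigr)^{b-1}<3-\frac2b+\frac{b^2-2b-1}{2b+1}.
\]
For $b=5,6,7$, the left side is less than $3.85$, $4.22$, $4.52$, and the right side is more than $3.87$, $4.43$, $4.98$. Both sides increase with $b$. For $8\le b\le11$ they are separated by $5.4$, and for $b\ge12$ by $e^2$.
\end{proof}

\begin{lemma}\label{lem:K4}
Suppose that $b=2$ and ten vertices have neighborhood $U$, or that $b=3$ and seven vertices have neighborhood $U$. Then there is $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\tlt I_G$.
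\end{lemma}

\begin{proof}
Make four of these vertices a clique, delete the other six or three, and attach six or three pendant edges. With unit weights and $\nu=bw$,
\[
\Phi_b(K_4)=(1+\nu)^4+6w(1+2\nu)(1+\nu)^2+12w^2(1+3\nu)(1+\nu)+3w^2(1+2\nu)^2+16w^3(1+4\nu).
\]
Expanding gives
\begin{align*}
(1+2w)^{10}-(1+w)^6\Phi_2(K_4)={}&-6w^2-80w^3-400w^4-804w^5-190w^6\\
&+1864w^7+3225w^8+2240w^9+592w^{10},\\
(1+3w)^{7}-(1+w)^3\Phi_3(K_4)={}&-9w^2-107w^3-357w^4+153w^5+1442w^6+1158w^7.
\end{align*}
Both polynomials have one sign change and are positive at $w=1$. Now apply Lemma~\ref{lem:cluster} with $J'=4$.
\end{proof}

\begin{lemma}\label{lem:b2}
If $t\ge b=2$, then there is $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\tlt I_G$. For $t\le7$ one can also achieve $I_{G^\ast}\cle I_G$.
\end{lemma}

\begin{proof}
Here $N(u)=U=\{x_1,x_2\}$, so by Lemma~\ref{lem:K4} we may assume $t\le8$. Take $y\in Y$, and put $H=G-\{u,y\}$ and $G^\ast=G-ux_2+yv$.

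Sort the forests of $H$ that use no edge of the triangle $x_1x_2v$ by the way they connect its vertices. Let $A$, $B$, $B'$ and $S$ be the generating polynomials of those that connect all three, only $x_1$ and $x_2$, only $x_1$ and $v$, and no two, respectively. Then
\begin{align*}
I_G&=(1+2w)^2I_H+2w^2(1+2w)I_{H/x_1x_2},\\
I_{G^\ast}&=(1+w)\bigl((1+3w)I_H+w^2I_{H/x_1x_2}+2w^2I_{H/x_1v}+w^3S\bigr),\\
I_H&=A+(1+2w)(B+2B')+(1+3w+3w^2)S,\\
I_{H/x_1x_2}&=2B'+(1+2w)S,\qquad I_{H/x_1v}=B+B'+(1+2w)S.
\end{align*}
Substituting gives $I_G-I_{G^\ast}=w^2\bigl(A-B+(2+8w)B'+(w+4w^2)S\bigr)$.

The graph $H$ contains $s=t-1$ vertices of $Y$, and without them it is symmetric in $x_1,x_2,v$. If $S_0$ is the analogue of $S$ for $H-Y$, it follows that $S=(1+2w)^sS_0$ and $B-B'=sw^2(1+2w)^{s-1}S_0$. Hence
\begin{equation}\label{eq:book}
I_G-I_{G^\ast}\cge w^3(1+2w)^{s-1}\bigl(1+(6-s)w+8w^2\bigr)S_0.
\end{equation}
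The quadratic factor is $\tgt0$ for $s\le7$, and $\cge0$ for $s\le6$.
\end{proof}

\begin{lemma}\label{lem:b3}
If $t\ge b=3$, then there is $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\tlt I_G$.
\end{lemma}

\begin{proof}
Choose distinct $y_1,y_2\in Y$. Suppose first that $a=2$. Put $H=G-u$, and let $G^\ast$ be $H+y_1y_2$ with a pendant edge. Then
\[
I_G-I_{G^\ast}=w\bigl(I_H-(1+w)I_{H/y_1y_2}\bigr)+w^2I_{H/N(u)}\tgt0
\]
by Lemma~\ref{lem:two}(b) with $\kappa=1$.

From now on $a=3$. Let $G^\ast$ be $G-u+vy_1+vy_2$ with a pendant edge. We encode a graph that is symmetric in the three vertices of $U$ by the element $e_0+e_1X+e_2T$ of the ring $\mathbb{R}[w][X,T]/(X^2-6T,XT,T^2)$. Here $e_0$, $e_1$ and $e_2$ count the forests that connect no two vertices of $U$, only one specified pair, and all three. Gluing graphs along $U$ multiplies their codes, and the forest polynomial is $\ev(e_0+e_1X+e_2T)=e_0+3e_1+e_2$. We extend $\tle$ to this ring coordinatewise. The triangle on $U$, and a vertex with $\kappa$ edges to each vertex of $U$, have the codes
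\[
\Delta=1+wX+3w^2T,\qquad o_\kappa=1+3\kappa w+\kappa^2w^2X+\kappa^3w^3T.
\]
Let $F$ run over the forests of $G-U-\{u,y_1,y_2\}$, and let $\kappa(F)$ be the size of the component of $v$. Contracting $F$ gives
\begin{equation}\label{eq:b3}
I_G-I_{G^\ast}=\ev\Bigl(\Delta\sum_Fw^{|F|}D_{\kappa(F)}\prod_{C\not\ni v}o_{|C|}\Bigr),
\end{equation}
where $D_\kappa=o_\kappa o_1^3-(1+w)(o_\kappa o_1^2+2wo_{\kappa+1}o_1+w^2o_{\kappa+2})$. Multiplying out,
\begin{align*}
D_\kappa={}&w^2\bigl(-3+(9\kappa-19)w+(33\kappa-24)w^2\bigr)\\
&+w^2\bigl(1+(6-\kappa)w+(3\kappa^2+4\kappa+1)w^2+(11\kappa^2+41\kappa-16)w^3\bigr)X\\
&+w^3\bigl(1+(18-3\kappa)w+(3\kappa^3+18\kappa^2+33)w^2+(11\kappa^3+90\kappa^2+147\kappa-32)w^3\bigr)T.
\end{align*}
We read off that
\begin{equation}\label{eq:D}
D_1\tge-4w^3+36w^5X,\qquad D_\kappa\tgt4w^2o_{\kappa-1}\quad(\kappa\ge2).
\end{equation}
For the second inequality, note that in each coordinate of the difference the leading coefficient exceeds the sum of the absolute values of the negative coefficients.

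\smallskip
\noindent\textsf{Case 1:} $Z\ne\emptyset$. Fix $x\in Z$, and pair each forest $F$ in which $v$ is isolated with the forest $F+vx$. If the component of $x$ in $F$ has size $k$, the two terms of \eqref{eq:b3} add up to $o_kD_1+wD_{k+1}$ times a nonzero element with nonnegative coefficients. By \eqref{eq:D}, we have $o_kD_1+wD_{k+1}\tgt0$. All unpaired forests have $\kappa(F)\ge2$, so $I_G\tgt I_{G^\ast}$.

\smallskip
\noindent\textsf{Case 2:} $Z=\emptyset$. Now $t+2$ vertices have neighborhood $U$, so by Lemma~\ref{lem:K4} we may assume $t\in\{3,4\}$. Write $\Delta o_1^{t-2}=e_0+e_1X+e_2T$. For $t=3$ we have $e_1=w+4w^2$ and $e_2=3w^2+16w^3$. For $t=4$ we have $e_1=w+8w^2+15w^3$ and $e_2=3w^2+32w^3+75w^4$. In both cases $e_2\cle5we_1$, so \eqref{eq:b3} and \eqref{eq:D} give
\[
I_G-I_{G^\ast}\tge(108w^5-4w^3)e_0+(216w^5-20w^4-12w^3)e_1\tgt0.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

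\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as $G\not\cong L$, one of Lemmas~\ref{lem:compress}--\ref{lem:b3} provides $G^\ast\in\mathcal{G}_{n,m}$ with $I_{G^\ast}\tle I_G$. Each step either decreases $I_G(1)$, or preserves the cycle matroid and increases the sum of squared degrees. The process therefore ends, and it ends at $L$. Thus $I_L\tle I_G$, and $I_L(1)=I_G(1)$ holds exactly when the cycle matroids are isomorphic.

Let $\tau_j\ge0$ be the tail sums of $I_G-I_L$. By \eqref{eq:tail} and Theorem~\ref{thm:BFS},
\[
h^\ast(\C_G;z)-h^\ast(\C_L;z)=\tau_0(1+z)^m+(z-1)\sum_{j=0}^{n-2}\tau_{j+1}(2z)^j(1+z)^{m-1-j}.
\]
This is $\tge0$, and its value at $z=1$ is $2^m\tau_0$, which proves (1). Statement (2) follows because $\binom{s+i-1}{n+m-1}$ is nondecreasing in $i$. The coefficient of $z^i$ in $(z-1)z^j(1+z)^{m-1-j}$ is $\binom{m-1-j}{i-j-1}-\binom{m-1-j}{i-j}$, which is nonnegative for $2i\ge m+j$. This proves (3).

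For (4), we check that every step can be chosen with $I_{G^\ast}\cle I_G$. Only the steps with $t\ge b$ are in question. If $t\ge b\ge3$, then the clique $U\cup\{v\}$, the set $Y$ and the vertex $u$ force $c\ge3+6+1$. If $b=2$, then $c\ge t+2$. So for $c\le9$ only the case $b=2$, $t\le7$ occurs, and Lemma~\ref{lem:b2} applies.

In general, $t\ge b$ gives $n\ge2b+2$ and $b+1$ vertices of degree at most $b$, whence $m\le\binom{n-b-1}{2}+b(b+1)$. This bound is convex in $b$. Its values at $b=2$ and $b=(n-2)/2$ are $\binom{n-3}{2}+6$ and $3n(n-2)/8$, and the first minus the second is $(n-6)(n-16)/8$. So $t\ge b$ never occurs in the dense range of (4).
\end{proof}

\begin{remark}
If multiple edges are allowed but loops are not, the problem is much easier. Order the vertices so that each one after the first has an earlier neighbor. Then \eqref{eq:vertex} and the inequality $(1+pw)(1+qw)\cge(1+w)(1+(p+q-1)w)$ for $p,q\ge1$ give
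\[
(1+3z)^{n-2}(1+z)^{c}\bigl(1+(2c+3)z\bigr)\cle h^\ast(\C_G;z).
\]
A tree with one edge replaced by $c+1$ parallel edges attains this bound.
\end{remark}

\section{Individual coefficients of the \texorpdfstring{$h^\ast$}{h*}-polynomial}

Theorem~\ref{thm:main}(3) covers at most about half of the $m+1$ coefficients. We now show that the optimal bound holds for all but a vanishing proportion of them as $c$ grows.

\subsection{Graphs of large cyclomatic number}

\begin{theorem}\label{thm:eps}
For every $\varepsilon\in(0,1)$ there is a constant $c_0$ with the following property. If $G\in\mathcal{G}_{n,m}$ and $m-n+1\ge c_0$, then
\[
h_i^\ast(\C_G)\ge h_i^\ast(\C_{L_{n,m}})\qquad\text{for all } i\ge\varepsilon m.
\]
\end{theorem}

Fix $i$ with $\max(2,\varepsilon m)\le i\le m$, and put $\delta=\varepsilon/3$. Let $\Lambda$ be the linear functional with $\Lambda(w^j)=2^j\binom{m-j}{i-j}$ for $j\le i$ and $\Lambda(w^j)=0$ for $j>i$. It is monotone for $\cle$ and positive on forest polynomials. By Theorem~\ref{thm:BFS}, $\Lambda(I_G)=h_i^\ast(\C_G)$ whenever $G$ has $m$ edges. The proof rests on the fact that, under $\Lambda$, the variable $w$ behaves like a number between $\delta$ and $2$.

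\begin{lemma}\label{lem:Lambda}
Let $H$ be a graph.
\begin{enumerate}
\item[(a)] $\Lambda(wf)\le2\Lambda(f)$ for every $f\cge0$.
\item[(b)] If $j\in\{0,1\}$ and $H$ has at most $m-j-1$ edges, then $\Lambda(w^{j+1}I_H)\ge\delta\Lambda(w^jI_H)$.
\item[(c)] If $H$ has at most $m-2$ edges and $x,y$ have at least $d\ge1$ common neighbors, then
\[
\Lambda(w^2I_{H/xy})\le\frac5d\Lambda(I_H)\qquad\text{and}\qquad\Lambda(I_{H+xy})\le\Bigl(1+\frac5{\delta d}\Bigr)\Lambda(I_H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), add loops until $H$ has exactly $m-j-1$ edges. Let $\sigma_l$ be the sum of $I_S(2)$ over all sets $S$ of $l$ edges of $H$, and put $k=i-j$. Counting the sets that contain a given forest, we find
\[
\Lambda(w^{j+1}I_H)=2^{j+1}\sigma_{k-1},\qquad\Lambda(w^jI_H)=2^j(\sigma_k+\sigma_{k-1}).
\]
Since $I_S(2)\le3I_{S-e}(2)$ for $e\in S$, double counting gives $k\sigma_k\le3(m-i)\sigma_{k-1}$. The ratio in question is therefore at least $2k/(3(m-j))\ge i/(3m)\ge\delta$.

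The first inequality in (c) follows from (a) and Lemma~\ref{lem:two}(c). The second then follows from (b) and \eqref{eq:dc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
We take $c_0\ge2/\varepsilon$, so that $i\ge2$. Choose $G\in\mathcal{G}_{n,m}$ with $\Lambda(I_G)$ minimal, then with $I_G(1)$ minimal, and then with the largest sum of squared degrees. Suppose that $G\not\cong L_{n,m}$. By Lemmas~\ref{lem:compress} and~\ref{lem:exchange}, $G$ is a threshold graph with $t\ge b$. We now keep its pendant edges. We will bound $b$, $t$ and $|Z|$ in terms of $\varepsilon$ alone. This bounds the size of $G^\circ$, and hence $c$, which proves the theorem.

Delete $r\ge1$ vertices of $Y$ to get $G_0$, and attach $r-1$ pendant edges to get $G_1$. By \eqref{eq:vertex}, $I_G\cge(1+bw)^rI_{G_0}$. If $f$ is the forest polynomial of a graph with fewer than $m$ edges, then Lemma~\ref{lem:Lambda} gives
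\[
\Lambda((1+bw)f)\ge(1+b\delta)\Lambda(f),\qquad\Lambda((1+bw)f)\ge(1+\delta/3)\Lambda((1+w)f).
\]
Each product $(1+bw)^p(1+w)^qI_{G_0}$ with $p+q<r$ is such a polynomial. Therefore
\[
\Lambda(I_G)\ge(1+b\delta)(1+\delta/3)^{r-1}\Lambda(I_{G_1}).
\]
Now insert $r(b-1)$ new edges into $G_1$, one at a time and keeping the graph simple, and finally attach one more pendant edge. The result lies in $\mathcal{G}_{n,m}$. If the ends of the new edge $e$ have $d_e$ common neighbors when it is inserted, then Lemma~\ref{lem:Lambda} and the minimality of $G$ yield
\begin{equation}\label{eq:race}
(1+b\delta)(1+\delta/3)^{r-1}\le3\prod_e\Bigl(1+\frac5{\delta d_e}\Bigr).
\end{equation}

\smallskip
\noindent\textsf{Bounding $b$.} Take $r=1$ and join $v$ to $b-1$ of the remaining vertices of $Y$. Then $d_e\ge b$, so \eqref{eq:race} gives $1+b\delta\le3\exp(5/\delta)$.

\smallskip
\noindent\textsf{Bounding $t$.} Let $k$ be a multiple of $2(b-1)$ and put $r=\binom k2/(b-1)$. If $t\ge k+r$, we can build a clique on remaining vertices $y_1,\dots,y_k$ of $Y$ in the order $y_1y_2,y_1y_3,y_2y_3,y_1y_4,\dots$. The edge $e=y_py_q$ with $p<q$ has $d_e\ge p$. So \eqref{eq:race} gives
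\[
(1+\delta/3)^{r-1}\le3\exp\bigl(5k(1+\log k)/\delta\bigr).
\]
Since $r$ is quadratic in $k$, this fails for some $k$ depending only on $b$ and $\delta$. For that $k$ we must have $t<k+r$.

\smallskip
\noindent\textsf{Bounding $|Z|$.} Assume $Z\ne\emptyset$. Take distinct $y_1,y_2\in Y$ and $x\in U$, and put $G^\ast=G-y_1x+y_2v$ and $H=G-\{y_1,y_2\}$. We have $I_G\cge(1+bw)^2I_H$. The forests of $G^\ast$ in which $y_1$ and $y_2$ both have degree at most one contribute $((1+bw)^2-w^2)I_H$ to $I_{G^\ast}$.

Group the other forests by their set $S$ of edges at $y_1$ and $y_2$. There are at most $4^b$ groups, and $2\le|S|\le2b$. Each $S$ connects two vertices $x',x''$ of $U\cup\{v\}$, so its group contributes at most $w^{|S|}I_{H/x'x''}$ coefficientwise. All vertices of $Z$ are common neighbors of $x'$ and $x''$. By Lemma~\ref{lem:Lambda},
\[
0\ge\Lambda(I_G)-\Lambda(I_{G^\ast})\ge\Bigl(\delta^2-\frac{5\cdot16^b}{|Z|}\Bigr)\Lambda(I_H).
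\]
Hence $|Z|\le5\cdot16^b/\delta^2$.
\end{proof}

\subsection{The remaining coefficients}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:eps} suggest the following statement, which we have not been able to prove. It is a forest analogue of the reliability conjecture of \cite{BSS}.

\begin{conjecture}\label{conj}
Every $G\in\mathcal{G}_{n,m}$ satisfies $I_{L_{n,m}}\cle I_G$, and hence $h^\ast(\C_{L_{n,m}};z)\cle h^\ast(\C_G;z)$.
\end{conjecture}

By Lemmas~\ref{lem:compress} and~\ref{lem:exchange}, it suffices to treat threshold graphs with $t\ge b$. The difficulty is already visible for the graph made of $s+3$ triangles on a common edge. Here $Z=\emptyset$, and \eqref{eq:book} is an equality with $S_0=1$. Moving a single edge towards $L_{n,m}$ as in Lemma~\ref{lem:b2} therefore \emph{increases} the volume as soon as $s>15$. The larger operation of Lemma~\ref{lem:K4} overcomes this for the tail sums, but its proof does not control the coefficients of low degree.

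\end{document}
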